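\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\renewcommand{\qedsymbol}{$\dashv$}

\newcommand{\Lt}{\mathcal L_t}
\newcommand{\K}{\mathsf K}
\newcommand{\Part}{\mathsf P}
\newcommand{\Top}{\mathsf{Top}}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Sier}{\mathbb S}
\newcommand{\dd}{\mathbf d}
\newcommand{\bd}{\blacklozenge}
\newcommand{\tp}{\mathrm{tp}}

\begin{document}

\title{Modal Languages for Topology:\\ the Limits of First-Order Correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We list all classes of topological spaces that are definable both in the basic modal language and in the first-order topological language $\Lt$. Apart from the class of all spaces, they consist of sums of indiscrete spaces. This turns the topological Goldblatt--Thomason theorem into a classification and makes first-order correspondence decidable. We solve the same problem for the Cantor derivative on $T_D$ spaces, where the classes in question are exactly those defined by variable-free formulas.
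\end{abstract}

{\small\tableofcontents}

\section{Introduction}

Since the work of McKinsey and Tarski \cite{mt}, modal formulas have been read as statements about topological spaces. The central result on what they can define is the Goldblatt--Thomason theorem of ten Cate, Gabelaia and Sustretov \cite{tgs}: an $\Lt$-definable class of spaces is modally definable iff it is closed under topological sums, open subspaces and interior images, and reflects Alexandroff extensions.

That theorem does not say which classes meet its conditions. For Kripke frames no simple answer exists, since it is undecidable whether a modal formula defines an elementary class \cite{chagrova}. We show that for spaces the answer is a short list. Let $\Top$ be the class of all spaces, $\Part_\infty$ the class of sums of indiscrete spaces, and $\Part_n$ the class of sums of indiscrete spaces with at most $n$ points each. Thus $\Part_0$ is empty.

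\medskip
\noindent{\bf Theorem \ref{t:main}.} For a class $\K$ of spaces closed under $\Lt$-equivalence, the following are equivalent:
\begin{itemize}
\item[(a)] $\K$ is modally definable;
\item[(b)] $\K$ is closed under sums, open subspaces and interior images, and reflects Alexandroff extensions;
\item[(c)] $\K$ is closed under sums, open subspaces and interior images, and if it contains the Sierpi\'nski space then it contains $\Q$;
\item[(d)] $\K$ is one of $\Part_0,\Part_1,\Part_2,\dots,\Part_\infty,\Top$.
\end{itemize}

So the condition on Alexandroff extensions reduces to one implication between two fixed spaces. It also follows that deciding whether a modal formula defines an $\Lt$-definable class is {\sc PSpace}-complete.

Reading the diamond as the Cantor derivative gives a stronger language, whose relation to $\Lt$ is raised as a problem in \cite{tgs}. Most of the paper is spent on the classification for this language.

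\medskip
\noindent{\bf Theorem \ref{t:der}.} A class of $T_D$ spaces that is definable with the derivative modality is $\Lt$-definable iff it is defined, among the $T_D$ spaces, by variable-free formulas.
\medskip

Earlier definability theorems for spaces give closure conditions. Gabelaia \cite{gab} treats classes closed under Alexandroff extensions, and G.~Bezhanishvili, Mines and Morandi \cite{bmm} treat arbitrary classes. Yamamoto \cite{yam} treats neighborhood frames; on spaces his language is a fragment of $\Lt$, so Theorem~\ref{t:main} covers his classes of spaces too. N.~Bezhanishvili, Fern\'andez-Duque and Zoghifard \cite{bfz} prove a Goldblatt--Thomason theorem for the derivative, and Zeng \cite{zeng} characterizes variable-free definability for Kripke frames. As far as we know, neither classification above has appeared before.

The proof of Theorem~\ref{t:main} combines three known facts. Van Douwen \cite{vd} constructed a regular maximal space. Maximal spaces have the modal logic of the two-element chain \cite{beg}. And $\Lt$ cannot distinguish between dense-in-itself $T_3$ spaces \cite{bank,fz}. Theorem~\ref{t:der} needs further constructions.

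\subsubsection*{Outline of the paper}

Section~\ref{s:prel} fixes notation and collects the results we quote. Section~\ref{s:basic} treats the basic modal language and Section~\ref{s:der} the derivative. Section~\ref{s:ext} shows that no countable list exists once the global modality or nominals with $@$ are added. Section~\ref{s:disc} sums up and states what remains open.

\section{Preliminaries}\label{s:prel}

\subsection{Topological spaces}

Spaces are non-empty. We write $\C A$ for the closure of $A$ and $\dd A$ for its set of limit points. A map is \emph{interior} if it is continuous and open. A space is $T_3$ if it is regular and $T_1$. It is $T_D$ if every point is closed in some neighborhood of itself, or equivalently if $\dd\dd A\subseteq\dd A$ for all $A$. The \emph{Sierpi\'nski space} $\Sier$ is $\{0,1\}$ with opens $\emptyset,\{1\},\{0,1\}$.

A space is in $\Part_\infty$ iff all its open sets are closed. Its indiscrete summands, or \emph{blocks}, are then the sets $\C\{x\}$.

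The \emph{Alexandroff extension} $X^*$ is the space of ultrafilters over $X$ in which $u$ has the least open neighborhood $\{v\mid \C A\in u\text{ for all }A\in v\}$. A class $\K$ \emph{reflects} Alexandroff extensions if $X^*\in\K$ implies $X\in\K$.

\begin{thm}[van Douwen \cite{vd}]
There is a countable dense-in-itself $T_3$ space $\D$ in which no point is a limit point of two disjoint sets.
\end{thm}

\subsection{Modal languages}

Formulas are built from propositional letters and $\top$ using $\neg$, $\wedge$ and a diamond. In the \emph{basic modal language} the diamond is $\Diamond$ and denotes $\C$. In the \emph{derivative language} it is $\bd$ and denotes $\dd$. The dual boxes are $\Box$ and $\blacksquare$. A class is \emph{modally definable}, respectively \emph{$\dd$-definable}, if it consists of the spaces validating some set of formulas of the first, respectively second, language.

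In both languages validity is preserved by sums and open subspaces. Modally definable classes are also closed under interior images and reflect Alexandroff extensions \cite{tgs}.

\subsection{The language $\Lt$}

View a space $(X,\tau)$ as a two-sorted structure of points and open sets. The language $\Lt$ is the fragment of the two-sorted first-order language in which set quantifiers occur only as $\forall U.(x\in U\to\alpha)$ with $\alpha$ positive in $U$, or dually. Both modal languages translate into $\Lt$, with unary predicates for the letters. The properties $T_3$, $T_D$ and density-in-itself are $\Lt$-definable. We use the following facts, for which see \cite{fz}.

\begin{itemize}
\item[(L1)] The truth of an $\Lt$-formula does not change if the set variables range over a base only. The language $\Lt$ is compact. An \emph{ultrapower} of $X$ is the space generated by the base in an ultrapower of $(X,\tau)$. \L o\'s's theorem holds for $\Lt$, and the two-sorted ultrapower can be chosen countably saturated.
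\item[(L2)] $\Lt$-equivalent spaces have homeomorphic ultrapowers \cite{gar}.
\item[(L3)] Let $M$ be a countable elementary submodel of a large $H(\theta)$ with $(X,\tau)\in M$. Let $X_M$ be $X\cap M$ with the base $\{O\cap M\mid O\in\tau\cap M\}$. By elementarity and (L1), $X_M$ is $\Lt$-equivalent to $X$. Moreover, for $A\in M$ the derivative of $A\cap M$ in $X_M$ is $\dd A\cap M$.
\item[(L4)] Every countable, second countable, dense-in-itself $T_3$ space is homeomorphic to $\Q$ (Sierpi\'nski). By (L3), every dense-in-itself $T_3$ space is therefore $\Lt$-equivalent to $\Q$.
\end{itemize}

\begin{lem}\label{l:equiv}
A modally definable or $\dd$-definable class that is closed under ultrapowers is closed under $\Lt$-equivalence.
\end{lem}
\begin{proof}
By \L o\'s's theorem, a formula valid in an ultrapower of $X$ is valid in $X$. Now apply (L2).
\end{proof}

\section{The basic modal language}\label{s:basic}

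We first show that the closure conditions lead from $\Sier$ to $\D$, and from the dense-in-itself $T_3$ spaces to all spaces. The language $\Lt$ supplies the step in between.

\subsection{Dense-in-itself $T_3$ spaces}

\begin{lem}\label{l:D}
On $\D$, the operator $\dd$ is a Boolean homomorphism and $\dd\dd=\dd$.
\end{lem}
\begin{proof}
Each point is a limit point of exactly one of $A$ and $-A$, so $\dd$ preserves complements as well as finite unions. As $\D$ is $T_1$, we have $\dd\dd A\subseteq\dd A$. The same inclusion for $-A$ gives the converse.
\end{proof}

\begin{lem}\label{l:Dstar}
$\D^*$ is an interior image of a sum of open subspaces of $\Sier$.
\end{lem}
\begin{proof}
For $u\in\D^*$ put $u'=\{A\mid\dd A\in u\}$. By Lemma~\ref{l:D}, $u'$ is an ultrafilter and $u''=u'$. Since $\C A=A\cup\dd A$, an ultrafilter $v$ is in the least neighborhood of $u$ iff $v\subseteq u\cup u'$, that is, iff $v=u$ or $v=u'$. So $\{u,u'\}$ and $\{u'\}$ are the least neighborhoods of $u$ and $u'$, and $\{u,u'\}$ is a point or a copy of $\Sier$. Finally, any space is an interior image of the sum of the members of an open cover.
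\end{proof}

The next lemma is a variant of Isbell's theorem that every space is an open continuous image of a Hausdorff space \cite{isbell}.

\begin{lem}\label{l:cover}
Every space $X$ is an interior image of a dense-in-itself $T_3$ space.
\end{lem}
\begin{proof}
Let $T$ be the set of non-empty finite sequences over $\omega\times X$, and let $f(s)$ be the $X$-coordinate of the last entry of $s$. For $O\ni f(s)$ open and $k\in\omega$, let $B(s,O,k)$ consist of $s$ and its extensions $s(n_1,x_1)\dots(n_j,x_j)$ with $n_1\ge k$ and $x_1,\dots,x_j\in O$. For any such extension $t$ we have $B(t,O,0)\subseteq B(s,O,k)$. So these sets are neighborhood bases for a topology, and they are open in it.

They are also closed. Indeed, let $t\notin B(s,O,k)$. Then $B(t,X,l)$ misses $B(s,O,k)$ for large $l$ if $t$ is an initial segment of $s$, and for every $l$ otherwise. Since each basic set is infinite and $\bigcap_kB(s,X,k)=\{s\}$, the space $T$ is dense-in-itself and $T_3$. Since $f[B(s,O,k)]=O$, the surjection $f$ is interior.
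\end{proof}

\subsection{The classification}

\begin{thm}\label{t:main}
For a class $\K$ of spaces closed under $\Lt$-equivalence, the following are equivalent:
\begin{itemize}
\item[(a)] $\K$ is modally definable;
\item[(b)] $\K$ is closed under sums, open subspaces and interior images, and reflects Alexandroff extensions;
\item[(c)] $\K$ is closed under sums, open subspaces and interior images, and $\Sier\in\K$ implies $\Q\in\K$;
\item[(d)] $\K$ is one of $\Part_0,\Part_1,\Part_2,\dots,\Part_\infty,\Top$.
\end{itemize}
Each class in (d) is defined by one modal formula and by one $\Lt$-sentence.
\end{thm}
\begin{proof}
That (a) implies (b) was recalled above. Assume (b), and let $\Sier\in\K$. Then $\D^*\in\K$ by Lemma~\ref{l:Dstar}, so $\D\in\K$, and so $\Q\in\K$ by (L4). This gives (c).

Assume (c). If $\Sier\in\K$, then $\K$ contains all dense-in-itself $T_3$ spaces by (L4), and $\K=\Top$ by Lemma~\ref{l:cover}.

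Suppose instead that $\Sier\notin\K$. If some $X\in\K$ had an open set $O$ that is not closed, then $O\cup-\C O$ would be a dense open proper subset of $X$. Its characteristic function would be an interior map onto $\Sier$. Hence $\K\subseteq\Part_\infty$. By closure under sums and open subspaces, $\K$ is determined by its indiscrete members. These are closed under surjective images. So if their sizes have a finite bound, then $\K=\Part_n$ for some $n$.

If there is no finite bound, $\K$ contains the sum of indiscrete spaces of all finite sizes. A countably saturated ultrapower of this sum is in $\K$ and has an infinite block. All infinite indiscrete spaces are $\Lt$-equivalent, so all of them are in $\K$. Thus $\K=\Part_\infty$, and (d) holds.

For the last statement, which also gives (d)$\Rightarrow$(a), note that $\Part_\infty$ is defined by $\Diamond\Box p\to\Box p$. To define $\Part_n$, conjoin
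\[\textstyle\bigwedge_{i\le n}\Diamond p_i\to\bigvee_{i<j\le n}\Diamond(p_i\wedge p_j)\qquad(\text{in the letters }p_0,\dots,p_n).\]
In $\Lt$, the relation $y\in\C\{x\}$ is expressed by $\forall V.(y\in V\to x\in V)$. So we can say that each $x$ has a neighborhood inside $\C\{x\}$, which defines $\Part_\infty$, and that $\C\{x\}$ has at most $n$ points. The class $\Top$ is defined by $\top$.
\end{proof}

Some hypothesis on $\K$ is needed. Consider the members of $\Part_\infty$ whose blocks are all finite. This class satisfies (b), because $\Part_\infty$ reflects Alexandroff extensions and an infinite block of $X$ gives an infinite block of $X^*$. The next proof shows that it is not modally definable.

\subsection{Correspondence}

\begin{cor}\label{c:which}
For a modally definable class $\K$, the following are equivalent: (i) $\K$ is $\Lt$-definable; (ii) $\K$ is closed under ultrapowers; (iii) $\K=\Top$ or $\Sier\notin\K$.
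\end{cor}
\begin{proof}
\L o\'s's theorem gives (i)$\Rightarrow$(ii). Lemma~\ref{l:equiv} and Theorem~\ref{t:main} give (ii)$\Rightarrow$(iii). If $\Sier\notin\K$, then as above $\K$ is some $\Part_n$, or it is a subclass of $\Part_\infty$ containing all finite indiscrete spaces. A valuation of finitely many letters on an indiscrete space factors through a finite indiscrete quotient. So in the latter case $\K=\Part_\infty$, and (i) follows.
\end{proof}

For instance, hereditary irresolvability, extremal disconnectedness, submaximality and being nodec are modally definable \cite{tgs,beg}. They hold in $\Sier$ and fail in $\Q$, so none of them is $\Lt$-definable. The first of these is the separating example of \cite{tgs}.

\begin{cor}\label{c:pspace}
A modal formula $\phi$ defines an $\Lt$-definable class iff $\phi\in\mathbf{S4}$ or $\Sier\not\models\phi$. Deciding this is {\sc PSpace}-complete.
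\end{cor}
\begin{proof}
The logic of all spaces is $\mathbf{S4}$ \cite{mt}, which is {\sc PSpace}-complete \cite{ladner}. This gives the criterion and the upper bound. Let $\chi$ be $\Diamond\Box q\to\Box\Diamond q$, which is valid in $\Sier$ and not in $\mathbf{S4}$. By the disjunction property of $\mathbf{S4}$, the formula $\Box\psi\vee\Box\chi$ meets the criterion iff $\psi\in\mathbf{S4}$.
\end{proof}

\section{The derivative modality}\label{s:der}

In the derivative language, variable-free formulas already define interesting classes. For example, $\bd\top$ defines density-in-itself, and $\blacksquare^n\bot$ defines the scattered spaces of rank at most $n$. We show that on $T_D$ spaces there is no other source of first-order conditions.

\begin{thm}\label{t:der}
For a $\dd$-definable class $\K$ of $T_D$ spaces, the following are equivalent:
\begin{itemize}
\item[(a)] $\K$ is $\Lt$-definable;
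\item[(b)] $\K$ is closed under ultrapowers;
\item[(c)] $\K$ is the class of $T_D$ spaces validating some set of variable-free formulas.
\end{itemize}
\end{thm}

The translation into $\Lt$ gives (c)$\Rightarrow$(a), and \L o\'s's theorem gives (a)$\Rightarrow$(b). For the rest of the section, assume (b) and $\K\neq\emptyset$. Let $L$ be the set of formulas valid on $\K$. Then $L$ is a normal extension of $\mathbf{K4}$, and $\K$ is the class of spaces validating $L$. By Lemma~\ref{l:equiv}, $\K$ is closed under $\Lt$-equivalence.

We will construct an order $F^\sharp$ that validates $L$, and show that an operation called ungluing preserves the validity of $L$. Every formula that does not follow from the variable-free part of $L$ will then be refuted by ungluing $F^\sharp$ finitely often.

\subsection{Homomorphisms and orders}

Formulas can be evaluated in any \emph{structure} $(Z,\dd)$, where $\dd$ is an operator on $\wp(Z)$ that preserves finite unions, including the empty one. In a Kripke frame, $\dd A$ is the set of points that see a point of $A$. A \emph{homomorphism} $\wp(Z)\to\wp(Y)$ is a Boolean homomorphism that commutes with $\dd$.

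\begin{lem}\label{l:local}
Let $(Z,\dd)$ be a non-empty structure with $z\notin\dd\{z\}$ for all $z$. Suppose that for each $z$ there are a structure $Y\models L$, a point $y\in Y$ and a homomorphism $h:\wp(Z)\to\wp(Y)$ such that $z\in A\Leftrightarrow y\in h(A)$ for all $A$. Then $\dd$ is the derivative of a topology on $Z$, and $Z\in\K$.
\end{lem}
\begin{proof}
Homomorphisms preserve the values of formulas, so $Z\models L$. In particular $\dd\dd A\subseteq\dd A$, so $A\mapsto A\cup\dd A$ is the closure operator of a topology. A point $z$ is a limit point of $A$ in it iff $z\in\dd(A\setminus\{z\})$, iff $z\in\dd A$.
\end{proof}

A map $f$ from a space to a frame is a \emph{$\dd$-morphism} if, for each $x$ and all sufficiently small neighborhoods $O$ of $x$, the set $f[O\setminus\{x\}]$ is the set of successors of $f(x)$. Then $f^{-1}$ is a homomorphism, so surjective $\dd$-morphisms preserve validity.

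By an \emph{order} we mean a strict partial order. We identify it with the space whose opens are its upsets; the two meanings of $\dd$ then agree. The base of principal upsets is first-order interpretable in the order, so by (L1) elementarily equivalent orders are $\Lt$-equivalent. Hence \emph{if an order validates $L$, so do all elementarily equivalent orders and their upsets}.

\subsection{Variable-free types}

Let $W$ be the Stone space of maximal $L$-consistent sets of variable-free formulas. Put $wRv$ if $\bd\chi\in w$ for all $\chi\in v$. The relation $R$ is transitive, and each $R(w)=\{v\mid wRv\}$ is closed. If $wRvRw$, then $w$ and $v$ contain the same formulas $\bd\chi$, so $w=v$. Thus the reflexive closure $\preceq$ of $R$ is a partial order. We write $w\prec v$ when $w\preceq v$ and $w\ne v$.

By compactness, every chain in a closed set $T\subseteq W$ has an upper bound in $T$. By Zorn's lemma, \emph{every element of $T$ is $\preceq$ a maximal element of $T$}. The use of such maximal points goes back to Fine \cite{fine}.

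For $w\in W$, let $F_w$ be the frame $(R(w),R)$ with a new irreflexive root that sees all of $R(w)$.

\begin{lem}\label{l:Fw}
$F_w\models L$ for every $w\in W$.
\end{lem}
\begin{proof}
Each finite subset of $w$ is satisfied in a member of $\K$. Let $Y\in\K$ be a countably saturated ultrapower of a sum of such members. For $z\in Y$, let $\tp(z)\in W$ be the set of variable-free formulas true at $z$. Saturation gives three things.
\begin{itemize}
\item Some $y\in Y$ has $\tp(y)=w$.
\item Each $z$ has a neighborhood $O$ such that $\chi$ holds on $O\setminus\{z\}$ whenever $\blacksquare\chi\in\tp(z)$. That is, $\tp[O\setminus\{z\}]\subseteq R(\tp(z))$.
\item Every basic neighborhood $O$ of $z$ has $\tp[O\setminus\{z\}]\supseteq R(\tp(z))$.
\end{itemize}
Choose an open $O\ni y$ as in the second item and, using $T_D$, so small that $O\setminus\{y\}$ is open. Send $y$ to the root and every other $z\in O$ to $\tp(z)$. This is a $\dd$-morphism from $O\in\K$ onto $F_w$.
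\end{proof}

We now replace each reflexive point of $W$ by a chain. Let $\Lambda$ be the ordinal $\omega^2$. Every non-empty final segment of $\Lambda$ is isomorphic to $\Lambda$.

\begin{defn}
The order $F^\sharp$ consists of the pairs $(w,\lambda)$, where $\lambda\in\Lambda$ if $w\in W$ is reflexive, and $\lambda=0$ if it is not. We put $(w,\lambda)<(v,\mu)$ if $w\prec v$, or if $w=v$ and $\lambda<\mu$. The \emph{type} of a point is $\tp(w,\lambda)=w$.
\end{defn}

\begin{lem}\label{l:sharp}
$F^\sharp\models L$.
\end{lem}
\begin{proof}
Fix a point $\infty\in\D$. Let $Z$ consist of the pairs $(w,a)$, where $a\in\D\setminus\{\infty\}$ if $w$ is reflexive, and $a=0$ if it is not. For $A\subseteq Z$ put $A_v=\{a\mid(v,a)\in A\}$. Call $A$ \emph{large at} $v$ if $v$ is reflexive and $\infty\in\dd A_v$, or $v$ is irreflexive and $(v,0)\in A$. Declare $(w,a)\in\dd A$ iff
\[A\text{ is large at some }v\succ w,\quad\text{or}\quad w\text{ is reflexive and }a\in\dd A_w.\]
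Here $\dd A_v$ is the derivative of $A_v$ in $\D$. Clearly $z\notin\dd\{z\}$ for all $z\in Z$.

For reflexive $v$, the set $(\dd A)_v$ is $\D\setminus\{\infty\}$ if $A$ is large at some $v'\succ v$, and is $(\dd A_v)\setminus\{\infty\}$ otherwise. By Lemma~\ref{l:D}, for all $b\in\D$,
\begin{equation}\label{e:fibre}
b\in\dd((\dd A)_v)\iff A\text{ is large at some }v'\succ v,\text{ or }b\in\dd A_v.
\end{equation}
Taking $b=\infty$, we see that $\dd A$ is large at $v$ iff $A$ is large at some member of $R(v)$. For irreflexive $v$ this holds by definition.

Given $z=(w,a)$, define $h(A)\subseteq F_w$ as follows. It contains the root iff $z\in A$. It contains $v\succ w$ iff $A$ is large at $v$. If $w$ is reflexive, it contains $w$ iff $a\in\dd A_w$. By Lemma~\ref{l:D}, $h$ is Boolean. It commutes with $\dd$: at the root by definition, at $v\succ w$ by the last paragraph, and at $w$ by (\ref{e:fibre}). So $Z\in\K$ by Lemmas~\ref{l:local} and~\ref{l:Fw}.

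A set $N\ni(w,a)$ is a neighborhood of $(w,a)$ iff it is large at every $v\succ w$ and, when $w$ is reflexive, $N_w$ is a neighborhood of $a$. For reflexive $v$, largeness means that $N_v\cup\{\infty\}$ is a neighborhood of $\infty$.

Now suppose that a valuation refutes $\phi$ on $F^\sharp$. Take $M$ as in (L3), containing this valuation and all the objects above. Then $Z_M\in\K$. Since $\D$ and $\Lambda$ are countable, they are included in $M$.

\begin{quote}
\emph{Claim:} There is a $\dd$-morphism $g$ from $\D_M$ to the order $\{-1\}\cup\Lambda$ with $g^{-1}(-1)=\{\infty\}$.

\emph{Proof:} This is a standard unravelling. Give $\omega^{<\omega}$ the base of sets $B(s,k)$ consisting of $s$ and all sequences that begin with $sn$ for some $n\geq k$. As in Lemma~\ref{l:cover}, this space is dense-in-itself and $T_3$. By (L4) and the homogeneity of $\Q$, we may identify it with $\D_M$ so that $\infty$ is the empty sequence. Put $g(\infty)=-1$. Recursively, let the values $g(sn)$, $n\in\omega$, list every element above $g(s)$ infinitely often. Then $g[B(s,k)\setminus\{s\}]=\{\lambda\mid\lambda>g(s)\}$.
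\end{quote}

Define $f:Z_M\to F^\sharp\cap M$ by $f(w,a)=(w,g(a))$ for reflexive $w$, and $f(w,0)=(w,0)$ otherwise. It is onto. Let $z=(w,a)\in Z_M$, and let $N\in M$ be a neighborhood of $z$. By the Claim, $g[N_v]=\Lambda$ for each reflexive $v\succ w$ in $M$. If $w$ is reflexive, then $g[N_w\setminus\{a\}]$ contains all $\lambda>g(a)$. So $f[(N\cap M)\setminus\{z\}]$ contains all successors of $f(z)$ in $F^\sharp\cap M$.

It contains nothing else if $N$ consists of all points over the types $v\succ w$ together with $\{w\}\times B$, where $B\in M$ is a small enough neighborhood of $a$ (for irreflexive $w$, take $B=\{0\}$). Hence $f$ is a $\dd$-morphism, and $F^\sharp\cap M\models L$. By elementarity $F^\sharp\cap M$ refutes $\phi$. Therefore $\phi\notin L$.
\end{proof}

\subsection{Ungluing}

\begin{defn}
Let $V_1,V_2$ be upsets of an order $F$, and let $C=F\setminus(V_1\cup V_2)$. The \emph{ungluing} of $F$ along $V_1,V_2$ is the disjoint union $F'$ of $C$, a copy of $V_1$ and a copy of $V_2$. With $e:F'\to F$ the natural map, it is ordered by putting $x<y$ iff $e(x)<e(y)$ and either $x\in C$ or $x,y$ lie in the same copy.
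\end{defn}

Ungluing does not preserve validity in general. For example, it turns the four-element diamond into a tree. One might try to separate the two sides of a diamond by passing to a normal space with the same logic, but for the closure semantics this requires a measurable cardinal \cite{bblm}. We separate only as much as $\Lt$ needs, and this can be done in ZFC.

\begin{lem}\label{l:unglue}
If an order $F$ validates $L$, so does every ungluing $F'$ of $F$.
\end{lem}
\begin{proof}
Suppose that a valuation refutes $\phi$ on $F'$. We must show $\phi\notin L$. Since $V_1,V_2\models L$, we may assume that $\phi$ fails at a point of $C$.

Put $V_0=C$ and $U=V_1\cap V_2$. For each subformula $\psi$ of $\phi$ and $k=0,1,2$, let $P^k_\psi\subseteq V_k$ be the truth set of $\psi$ in the copy of $V_k$. Let $\mathfrak F$ be the first-order structure consisting of $F$ with all the $V_k$ and $P^k_\psi$. It satisfies:
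\begin{itemize}
\item[(T1)] for each $k$, the sets $P^k_\psi$ respect $\top,\neg,\wedge$ within $V_k$;
\item[(T2)] $P^k_{\bd\psi}=V_k\cap\dd P^k_\psi$ for $k=1,2$;
\item[(T3)] $P^0_{\bd\psi}=C\cap\dd(P^0_\psi\cup P^1_\psi\cup P^2_\psi)$;
\item[(T4)] $P^0_\phi\ne C$.
\end{itemize}
Steps 1--4 produce a space $Z\in\K$ with subsets $\bar V_k$ and $\bar P^k_\psi$ that satisfy (T1)--(T4). Here $\bar C=\bar V_0$ is the complement of $\bar V_1\cup\bar V_2$, and \emph{each of $\bar V_1,\bar V_2$ is a union of clopen subsets of $Z$}. Step 5 uses this to refute $\phi$ in $\K$.

\medskip\noindent\emph{Step 1: two families of ultrafilters.}
Take an almost disjoint family of $2^{\aleph_0}$ infinite subsets of $\omega$, and choose for each member a free ultrafilter containing it. We get a set $\Omega$ of ultrafilters and sets $a_v\in v$, for $v\in\Omega$, such that $a_v\notin v'$ whenever $v'\ne v$.

As $\Omega$ has more subsets than $\omega$, some $\Omega_1\subseteq\Omega$ is not of the form $\{v\in\Omega\mid a\in v\}$. Put $\Omega_2=\Omega\setminus\Omega_1$. No clopen subset of $\beta\omega$ separates $\Omega_1$ from $\Omega_2$, so their closures have a common point $r$. Since $\Omega$ is discrete, $r\notin\Omega$. Hence every $a\in r$ belongs to infinitely many members of $\Omega_1$ and to infinitely many members of $\Omega_2$.

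\medskip\noindent\emph{Step 2: the open part of $Z$.}
A superscript $v$ denotes the ultrapower by $v$. Let $X$ be the disjoint union of $U\times\omega$ and the sets $(V_k\setminus U)^v$, for $k=1,2$ and $v\in\Omega_k$. For $A\subseteq X$, $j\in\omega$ and $v\in\Omega_k$ put
\[A_j=\{x\in U\mid(x,j)\in A\},\qquad h_v(A)=\big(A\cap(V_k\setminus U)^v\big)\cup\textstyle\prod_vA_j.\]
Define $\dd A$ by letting $(\dd A)_j$ be the derivative of $A_j$ in $U$, and letting a point of $(V_k\setminus U)^v$ lie in $\dd A$ iff it sees a point of $h_v(A)$ in $F^v$. Then $A\mapsto A_j$ is a homomorphism into $\wp(U)$. By \L o\'s's theorem, $h_v$ is a homomorphism into $\wp(V_k^v)$.

If $P$ is one of $V_1,V_2,P^1_\psi,P^2_\psi$, let $\bar P\subseteq X$ consist of $(P\cap U)\times\omega$ and the sets $P^v\cap(V_k\setminus U)^v$ for $k=1,2$ and $v\in\Omega_k$. Thus $\bar P_j=P\cap U$ and $h_v(\bar P)=P^v\cap V_k^v$.

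Call the sets $U\times\{j\}$ and $(V_k\setminus U)^v\cup(U\times a_v)$, for $v\in\Omega_k$, \emph{cells}. For $k=1,2$, the set $\bar V_k$ is a union of cells. A cell of the first kind has empty image under every $h_v$. The cell belonging to $v$ has full image under $h_v$ and empty image under every other $h_{v'}$.

\medskip\noindent\emph{Step 3: amalgamation.}
Add a unary predicate $S_A$ for each $A\subseteq X$, and let $\mathfrak F_j$ expand $\mathfrak F$ by interpreting $S_A$ as $A_j$. Let $T_0$ be the complete theory of $\prod_r\mathfrak F_j$. For $v\in\Omega_k$, expand $\prod_v\mathfrak F_j$ by further predicates $S^k_A$, interpreted as $h_v(A)$. Let $T_k$ be the set of sentences true in this expansion for all but finitely many $v\in\Omega_k$.

By Step 1, each sentence of $T_0$ holds in $\prod_v\mathfrak F_j$ for infinitely many $v\in\Omega_k$. So $T_0\cup T_k$ is consistent for $k=1,2$. Robinson's joint consistency theorem \cite{ck} says that two consistent theories containing a complete theory in their common signature have a common model. Let $\mathfrak G$ be a model of $T_0\cup T_1\cup T_2$. It satisfies (T1)--(T4). Its order is elementarily equivalent to $F$, and so validates $L$.

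The theory $T_k$ says that $A\mapsto S^k_A$ is a homomorphism into $\wp(V_k)$, and that $S^k_A\cap U=S_A$. So $h(A)=S^1_A\cup S^2_A$, computed in $\mathfrak G$, is a homomorphism from $\wp(X)$ to $\wp(V_1^{\mathfrak G}\cup V_2^{\mathfrak G})$. By the choice of $T_1$ and $T_2$, it sends each $\bar P$ to $P^{\mathfrak G}$ and each cell to $\emptyset$.

\medskip\noindent\emph{Step 4: the space $Z$.}
We attach $C^{\mathfrak G}$ to $X$ along $h$, in the manner of Artin gluing. Put $\bar C=C^{\mathfrak G}$ and $\bar P^0_\psi=(P^0_\psi)^{\mathfrak G}$, and let $Z$ be the disjoint union of $X$ and $\bar C$. For $A\subseteq Z$ put
\[H(A)=h(A\cap X)\cup(A\cap\bar C),\qquad \dd A=\dd_X(A\cap X)\cup\big(\bar C\cap\dd_{\mathfrak G}H(A)\big).\]
Then $H$ and $A\mapsto A\cap X$ are homomorphisms. To a point $z$ of $U\times\{j\}$, of $(V_k\setminus U)^v$ or of $\bar C$ we assign, respectively, the homomorphism $A\mapsto(A\cap X)_j$, $A\mapsto h_v(A\cap X)$ or $H$. It sends $\{z\}$ to a singleton in an order validating $L$. Thus $z\notin\dd\{z\}$, and Lemma~\ref{l:local} gives $Z\in\K$.

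These homomorphisms send the barred sets to the corresponding predicates, restricted to the target. So (T1)--(T4) hold in $Z$, as can be checked at each point through its homomorphism. The homomorphism assigned to $z$ sends a cell $E$ to the whole target if $z\in E$, and to $\emptyset$ if $z\notin E$. Hence $\dd E\subseteq E$ and $\dd(-E)\subseteq -E$. So cells are clopen, as required.

\medskip\noindent\emph{Step 5: separating the two sides.}
Take $M$ as in (L3), containing $Z$ and the barred sets. Then $Z_M\in\K$. We construct increasing sequences of clopen sets $Y^n_1\subseteq\bar V_1$ and $Y^n_2\subseteq\bar V_2$ in $M$, with $Y^n_1\cap Y^n_2=\emptyset$, starting from empty sets. At stage $n$ we treat the next of the following countably many tasks.
\begin{itemize}
\item A point $y\in X\cap M$ is given. If $y\in Y^n_1\cup Y^n_2$, do nothing. Otherwise choose $k$ with $y\in\bar V_k$.
\item We are given $\psi$, $k\in\{1,2\}$, a point $x\in\bar C\cap M\cap\dd\bar P^k_\psi$ and an open $N\in M$ containing $x$. The set $N\setminus(Y^n_1\cup Y^n_2)$ is a neighborhood of $x$ and belongs to $M$. Choose $y\in\bar P^k_\psi\cap M$ in it.
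\end{itemize}
Having chosen $y$ and $k$, take a clopen $E\in M$ with $y\in E\subseteq\bar V_k$, and add $E\setminus Y^n_{3-k}$ to $Y^n_k$. In the end, the sets $Y_k=M\cap\bigcup_nY^n_k$ are open in $Z_M$ and partition $X\cap M$. Put
\[Q_\psi=(\bar P^0_\psi\cap M)\cup(\bar P^1_\psi\cap Y_1)\cup(\bar P^2_\psi\cap Y_2).\]

We show that $Q_\psi$ is the truth set of $\psi$ in $Z_M$ under the valuation $p\mapsto Q_p$. The Boolean cases follow from (T1). On the open set $Y_k$, the set $Q_\psi$ agrees with $\bar P^k_\psi$, so there the modal case follows from (T2) and (L3). A point $x\in\bar C\cap M$ is a limit point of $Q_\psi$ in $Z_M$ iff $x\in\dd(\bar P^0_\psi\cup\bar P^1_\psi\cup\bar P^2_\psi)$ in $Z$. Here the forward direction follows from (L3). The converse follows from (L3) for $\bar P^0_\psi$, and from the tasks of the second kind for $\bar P^1_\psi$ and $\bar P^2_\psi$. Now (T3) settles the modal case at $x$.

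By (T4) and elementarity, $Z_M$ refutes $\phi$. Hence $\phi\notin L$.
\end{proof}

A \emph{splitting} of an order $V$ is a map $e:H\to V$ obtained by composing finitely many ungluings, possibly none. We need two ways of combining splittings.
\begin{itemize}
\item[(S1)] Let $V$ be an upset of $F$, and let $e:H\to V$ be a splitting. Replace $V$ by $H$ in $F$, putting $x<y$ for $x\in F\setminus V$ and $y\in H$ iff $x<e(y)$. The result is a splitting of $F$, since each ungluing can be performed inside $F$.
\item[(S2)] If $V$ is the union of finitely many upsets $V_i$ with splittings $H_i\to V_i$, then the disjoint union of the $H_i$ is a splitting of $V$. To see this, unglue the $V_i$ one at a time and apply (S1).
\end{itemize}

\subsection{Eliminating the variables}

Let $L_0\subseteq L$ be the least normal logic containing $\mathbf{K4}$ and the variable-free formulas of $L$.

\begin{lem}\label{l:refute}
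Every formula $\phi\notin L_0$ is refuted on a splitting of $F^\sharp$.
\end{lem}
\begin{proof}
Let $G$ be the canonical model of $L_0$. Let $\pi:G\to W$ send $g$ to its variable-free part. This is a continuous surjection of Stone spaces, and it maps the successors of $g$ onto $R(\pi(g))$. Indeed, if $\pi(g)Rv$, then $v\cup\{\alpha\mid\blacksquare\alpha\in g\}$ is $L_0$-consistent.

Let $\Sigma$ be the set of subformulas of $\neg\phi$. For $g\in G$ and $\delta\subseteq\Sigma$ put
\begin{align*}
\sigma(g)&=\Sigma\cap g, & E_\delta&=\{g\mid\sigma(g)\cup\delta(g)\subseteq\delta\},\\
\delta(g)&=\{\psi\in\Sigma\mid\bd\psi\in g\}, & E'_\delta&=\{g\in E_\delta\mid\delta(g)\ne\delta\}.
\end{align*}
By transitivity, all successors of $g$ lie in $E_{\delta(g)}$. So $\pi[E_\delta]$ is closed under $R$-successors.

A \emph{labelling} of an order assigns to each point $x$ a set $\ell(x)$ of the form $\sigma(g)$, such that for $\bd\psi\in\Sigma$ we have $\bd\psi\in\ell(x)$ iff $\psi\in\ell(y)$ for some $y>x$. Under the valuation read off from the labels, $\ell(x)$ is the set of members of $\Sigma$ true at $x$. The condition at $x$ is met whenever $\ell(x)=\sigma(g)$ and the labels above $x$ have union $\delta(g)$.

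Call a pair $(E,\delta)$ \emph{good} if every upset $V$ of $F^\sharp$ with $\tp[V]\subseteq\pi[E]$ has a splitting $e:H\to V$ with a labelling $\ell$ such that:
\begin{itemize}
\item[(A)] all labels are subsets of $\delta$;
\item[(B)] if $g\in E$, $\pi(g)\in\tp[V]$ and $\psi\in\sigma(g)$, then some $y\in H$ has $\psi\in\ell(y)$ and $\pi(g)\preceq\tp(e(y))$.
\end{itemize}
The two claims below show, by induction on $|\delta|$, that $(E_\delta,\delta)$ is always good. Since $E_\Sigma=G$, the lemma follows by applying (B) to $V=F^\sharp$ and a point $g$ containing $\neg\phi$.

\medskip\noindent\emph{Claim 1:} If $(E_\gamma,\gamma)$ is good for all $\gamma\subsetneq\delta$, then $(E'_\delta,\delta)$ is good.

\smallskip
Let $V$ be an upset with $\tp[V]\subseteq\pi[E'_\delta]$. We cover $V$ by finitely many upsets, each with a labelled splitting satisfying (A), and combine them by (S2). First, for each $\gamma\subsetneq\delta$, take the upset $V^\gamma$ of those points of $V$ whose type is in $\pi[E_\gamma]$. The hypothesis applies to it.

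Next, fix a pair $(\sigma,\gamma)$ of the form $(\sigma(g),\delta(g))$ with $g\in E'_\delta$. The set
\[T=\pi[\{g\mid\sigma(g)=\sigma,\ \delta(g)=\gamma\}]\]
is closed, and $R(w)\subseteq\pi[E_\gamma]$ for $w\in T$. Let $I\subseteq T\cap\tp[V]$ be a $\preceq$-antichain. For $w\in I$, let $x_w$ be the least point of $V$ of type $w$. Let $V'$ be the set of points strictly above some $x_w$. It contains none of the $x_w$, and $\tp[V']\subseteq\pi[E_\gamma]$. Take a labelled splitting $e:H'\to V'$ given by the goodness of $(E_\gamma,\gamma)$. Extend it by (S1) to the upset $V'\cup\{x_w\mid w\in I\}$, and label each $x_w$ by $\sigma$.

This is a labelling, because the labels above $x_w$ have union $\gamma$. They are subsets of $\gamma$ by (A). Conversely, let $\psi\in\gamma$. Choose $g$ with $\pi(g)=w$ and $\delta(g)=\gamma$, and a successor $g'$ of $g$ containing $\psi$. Then $g'\in E_\gamma$ and $\pi(g')\in R(w)\subseteq\tp[V']$. By (B), some $y\in H'$ has $\psi\in\ell(y)$ and $w\preceq\tp(e(y))$. Since $x_w$ is the least point of $V$ of type $w$ and is not in $V'$, we get $x_w<e(y)$.

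For each pair $(\sigma,\gamma)$ we use this construction with two antichains. The first consists of the maximal elements of $T$ that lie in $\tp[V]$. The second is $(T\cap\tp[V])\setminus\pi[E_\gamma]$. As $R(w)\subseteq\pi[E_\gamma]$ for $w\in T$, the latter is an antichain of irreflexive types.

The resulting upsets cover $V$. Indeed, if $x\in V$ has type $w=\pi(g)$ with $g\in E'_\delta$, then either $x\in V^{\delta(g)}$, or $w$ is in the second antichain for $(\sigma(g),\delta(g))$ and $x=x_w$. Finally, if $g\in E'_\delta$ and $\pi(g)\in\tp[V]$, then $\pi(g)\preceq w$ for some $w$ in the first antichain for $(\sigma(g),\delta(g))$. The point $x_w$ has label $\sigma(g)$, which gives (B).

\medskip\noindent\emph{Claim 2:} If $(E'_\delta,\delta)$ is good, then $(E_\delta,\delta)$ is good.

\smallskip
Let $V$ be an upset with $\tp[V]\subseteq\pi[E_\delta]$. Put $T=\pi[E_\delta\setminus E'_\delta]$, a closed set, and let $T^{\max}$ be its set of maximal elements. Let $N\subseteq V$ consist of:
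\begin{itemize}
\item the points of $V$ whose type is not $\preceq$ any element of $T$;
\item for each reflexive $w\in T^{\max}\cap\pi[E'_\delta]$, the points of $V$ of type $w$ other than the first $\omega$ many.
\end{itemize}
Then $N$ is an upset with $\tp[N]\subseteq\pi[E'_\delta]$. Take a labelled splitting $e:H'\to N$ given by the hypothesis, and extend it to $V$ by (S1).

It remains to label $B=V\setminus N$. We use the finite set of labels $S=\{\sigma(g)\mid g\in E_\delta\setminus E'_\delta\}$, which is non-empty if $B$ is. For each reflexive $w\in T^{\max}\cap\tp[V]$, the points of $B$ of type $w$ form a chain of order type $\omega$ or $\omega^2$. We let every member of $S$ occur cofinally in this chain. The other points of $B$ get arbitrary labels from $S$. Clearly (A) holds.

To see that this is a labelling, we show that each $\psi\in\delta$ occurs in a label above each $x\in B$. Every point of $B$ is equal to or below a point of $B$ with type in $T^{\max}$, so we may assume that $w=\tp(x)\in T^{\max}$. Choose $g\in E_\delta\setminus E'_\delta$ with $\pi(g)=w$, and a successor $g'\in E_\delta$ of $g$ containing $\psi$.
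\begin{itemize}
\item If $g'\notin E'_\delta$, then $\pi(g')\in T\cap R(w)$. So $\pi(g')=w$ and $w$ is reflexive. The label $\sigma(g')\in S$ then occurs above $x$.
\item If $g'\in E'_\delta$, then $\pi(g')\in\tp[N]$: by the first clause defining $N$ if $\pi(g')\succ w$, and by the second if $\pi(g')=w$. By (B) for $H'$, some $y\in H'$ has $\psi\in\ell(y)$ and $w\preceq\tp(e(y))$. Points of type $w$ in $N$ come after those in $B$, so $x<e(y)$.
\end{itemize}

For (B), let $g\in E_\delta$ with $\pi(g)\in\tp[V]$. If $\pi(g)$ is $\preceq$ an element of $T$, then $B$ has a point of type $\pi(g)$, and all of $\delta\supseteq\sigma(g)$ occurs above it. Otherwise $g\in E'_\delta$ and $\pi(g)\in\tp[N]$, and (B) for $H'$ applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:der}]
By Lemmas~\ref{l:sharp} and~\ref{l:unglue}, every splitting of $F^\sharp$ validates $L$. So $L=L_0$ by Lemma~\ref{l:refute}. A $T_D$ space that validates the variable-free formulas of $L$ validates $L_0$, and hence belongs to $\K$. This is (c). The empty class, which we set aside, is defined by $\bot$.
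\end{proof}

\begin{cor}
A formula $\phi$ of the derivative language defines an $\Lt$-definable class of $T_D$ spaces iff it is valid on the same $T_D$ spaces as a single variable-free formula.
\end{cor}
\begin{proof}
For the non-trivial direction, let $\Gamma$ be given by Theorem~\ref{t:der}(c). No $T_D$ model validates $\Gamma$ and refutes $\phi$. By compactness of $\Lt$, the same holds for a finite part of $\Gamma$. Take its conjunction.
\end{proof}

\section{Extended modal languages}\label{s:ext}

Four more Goldblatt--Thomason theorems are proved in \cite{tgs}. They concern $\mathcal M(E)$, which adds the global modality $E$ (``somewhere''); $\mathcal H(@)$, which adds nominals and the operators $@_i$; their union $\mathcal H(E)$; and the language $\mathcal M(D)$ of the difference modality, which defines the same classes as $\mathcal H(E)$. For none of these is there a countable list.

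\begin{thm}\label{t:many}
There are $2^{\aleph_0}$ classes of spaces that are definable in each of $\Lt$, $\mathcal M(E)$ and $\mathcal H(@)$.
\end{thm}
\begin{proof}
For $n\ge3$, an \emph{$n$-configuration} consists of non-isolated points $b_i$ and pairwise disjoint non-empty opens $V_i$, for $i\in\mathbb Z_n$, with $b_i\notin\C(V_i\cup V_{i+1})$. Its existence is expressible in $\Lt$, since it asks for points with neighborhoods satisfying disjointness conditions. Its absence is defined by
\[\neg\bigwedge_i\Big(E\big(p_i\wedge\Diamond\neg p_i\wedge\Box\neg(q_i\vee q_{i+1})\big)\wedge E\,\Box\big(q_i\wedge\textstyle\bigwedge_{j\ne i}\neg q_j\big)\Big).\]
Replacing the $2n$ occurrences of $E$ by $@$-operators with distinct nominals gives a definition in $\mathcal H(@)$.

For $m\ge3$, let $X_m$ have isolated points $t_i$ and further points $b_i$, for $i\in\mathbb Z_m$. The least neighborhood of $b_i$ is $\{b_i\}\cup\{t_j\mid j\ne i,i+1\}$. This space has an $m$-configuration. Given an $n$-configuration in $X_m$, pick an isolated point in each $V_i$. The points picked from $V_i$ and $V_{i+1}$ both lie outside the least neighborhood of some $b_l$, so they are $t_l$ and $t_{l+1}$. This embeds an $n$-cycle in an $m$-cycle, so $n=m$. Hence forbidding the $n$-configurations for $n\in S$ gives a different class for each $S\subseteq\{3,4,\dots\}$.
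\end{proof}

\section{Discussion}\label{s:disc}

Table~\ref{tab} collects our results. For the basic language and for the derivative, the reason for the collapse is the same. Ultrafilters let us build well-separated spaces that validate strong modal axioms, and $\Lt$ cannot tell these spaces from second countable ones, where the axioms fail.

\begin{table}[h]
\caption{The definable classes that are also $\Lt$-definable}\label{tab}
\begin{center}\small
\begin{tabular}{l|l|l}
language & classes & \\ \hline
basic & $\Part_0,\Part_1,\dots,\Part_\infty,\Top$ & Theorem~\ref{t:main}\\
derivative, on $T_D$ spaces & those given by variable-free formulas & Theorem~\ref{t:der}\\
$\mathcal M(E),\mathcal H(@),\mathcal H(E),\mathcal M(D)$ & continuum many & Theorem~\ref{t:many}
\end{tabular}
\end{center}
\end{table}

Two questions remain open.

\begin{itemize}
\item {\bf The derivative beyond $T_D$.} Theorem~\ref{t:der} fails if the $T_D$ assumption is simply deleted. The class $\Part_\infty$ is $\dd$-definable and $\Lt$-definable, but a two-point indiscrete space satisfies the same variable-free formulas as $\Q$. A classification over all spaces must take into account the sizes of the classes of topologically indistinguishable points. We have not obtained one.
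\item {\bf Deciding correspondence for the derivative.} We do not know whether it is decidable if a given formula of the derivative language defines an $\Lt$-definable class of $T_D$ spaces. By Theorem~\ref{t:der}, this is a question about eliminating variables.
\end{itemize}

\begin{thebibliography}{99}\small
\bibitem{bank} P. Bankston. Ultraproducts in topology. \emph{General Topology Appl.} 7 (1977), 283--308.
\bibitem{bblm} G. Bezhanishvili, N. Bezhanishvili, J. Lucero-Bryan and J. van Mill. Characterizing existence of a measurable cardinal via modal logic. \emph{J. Symb. Log.} 86 (2021), 162--177.
\bibitem{beg} G. Bezhanishvili, L. Esakia and D. Gabelaia. Some results on modal axiomatization and definability for topological spaces. \emph{Studia Logica} 81 (2005), 325--355.
\bibitem{bmm} G. Bezhanishvili, R. Mines and P. Morandi. Topo-canonical completions of closure algebras and Heyting algebras. \emph{Algebra Universalis} 58 (2008), 1--34.
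\bibitem{bfz} N. Bezhanishvili, D. Fern\'andez-Duque and R. Zoghifard. The Goldblatt--Thomason theorem for derivative spaces. Available at \texttt{staff.fnwi.uva.nl/n.bezhanishvili/Papers/G-T.pdf}.
\bibitem{tgs} B. ten Cate, D. Gabelaia and D. Sustretov. Modal languages for topology: expressivity and definability. \emph{Ann. Pure Appl. Logic} 159 (2009), 146--170. arXiv:math/0610357.
\bibitem{chagrova} L. A. Chagrova. An undecidable problem in correspondence theory. \emph{J. Symb. Log.} 56 (1991), 1261--1272.
\bibitem{ck} C. C. Chang and H. J. Keisler. \emph{Model Theory}, 3rd ed. North-Holland, 1990.
\bibitem{vd} E. K. van Douwen. Applications of maximal topologies. \emph{Topology Appl.} 51 (1993), 125--139.
\bibitem{fine} K. Fine. Logics containing K4. Part I. \emph{J. Symb. Log.} 39 (1974), 31--42.
\bibitem{fz} J. Flum and M. Ziegler. \emph{Topological Model Theory}. Lecture Notes in Mathematics 769, Springer, 1980.
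\bibitem{gab} D. Gabelaia. \emph{Modal Definability in Topology}. Master's thesis, University of Amsterdam, 2001.
\bibitem{gar} S. Garavaglia. Model theory of topological structures. \emph{Ann. Math. Logic} 14 (1978), 13--37.
\bibitem{isbell} J. R. Isbell. A note on complete closure algebras. \emph{Math. Systems Theory} 3 (1969), 310--312.
\bibitem{ladner} R. Ladner. The computational complexity of provability in systems of modal propositional logic. \emph{SIAM J. Comput.} 6 (1977), 467--480.
\bibitem{mt} J. C. C. McKinsey and A. Tarski. The algebra of topology. \emph{Ann. of Math.} 45 (1944), 141--191.
\bibitem{yam} K. Yamamoto. Correspondence, canonicity, and model theory for monotonic modal logics. arXiv:1904.12997.
\bibitem{zeng} Q. Zeng. Goldblatt--Thomason theorems for finite-variable modal languages. arXiv:2612.35917.
\end{thebibliography}

\end{document}
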